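\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathsf K}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\KIR}{K_{\rm IR}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\smu}{^{(\mu)}}
\renewcommand{\Re}{\mathrm{Re}\,}

\title{A sharp criterion for massive decay of the two-point function, with application to the critical self-avoiding walk torus plateau}
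\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the solution of a convolution equation $F*G=\delta$ on $\Z^d$, $d>2$, uniformly near a critical point. We assume an infrared bound and uniformly integrable second moments for the tilted kernel, which may be signed. The estimate has the exact exponential rate and prefactor, and an explicit error governed by the weight of a single long step. For random walk kernels in dimensions $d>4$, it yields necessary and sufficient conditions both for the massive upper bound $|x|^{-(d-2)}e^{-c|x|/\xi}$ and for the uniform crossover from critical to Ornstein--Zernike decay. This strengthens a theorem of Liu and, for $d>2$, the Crossover Theorem of Liu and Slade. We also prove that a torus of volume $V$ and dimension $d>4$ carries at most $Cz_c^{-n}e^{-cn^2/V}$ self-avoiding walks of length $n$ from the origin. Consequently, the plateau of the torus two-point function has order $V^{-1/2}$ throughout the critical window.
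\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $G_z$ be the two-point function of a model on $\Z^d$, $d>2$, with critical point $z_c$ and mass $m(z)=\xi(z)^{-1}$. Above the upper critical dimension, one expects the \emph{massive upper bound}
\begin{equation}\label{eq:massive}
G_z(x)\le \frac{c_0}{(1\vee|x|)^{d-2}}\,e^{-c_1m(z)|x|}
\end{equation}
to hold uniformly as $z\uparrow z_c$. Liu \cite[Theorem~1.2]{Liu} derived \eqref{eq:massive} from a convolution equation $F_z*G_z=\delta$ of the kind supplied by the lace expansion. His theorem asks for $2+\eps$ moments of the exponentially tilted kernel and, if $d>4$, for $d-2$ moments in $\ell^{p\wedge2}$ with $p<d/4$. We replace these hypotheses by a condition that is necessary as well as sufficient for random walks in dimensions $d>4$, and we replace the bound by a sharp estimate.

The bound \eqref{eq:massive} is known for weakly and strictly self-avoiding walk \cite{Slade,Liu}, percolation \cite{HMS}, the Ising model \cite{DP}, and lattice trees and animals \cite{LS25}, in high dimensions. A version with power $d-2-\eps$ is proved in \cite{DMPS} from hypotheses of a different kind, without a convolution equation. The strongest general result we know of is the Crossover Theorem of Liu and Slade \cite{LS26}. It gives a uniform asymptotic formula, under $2+\eps$ moments and, if $d\ge4$, $d-1$ moments in $\ell^{(d/3)\wedge2}$. For a tilted kernel decaying as $|y|^{-d-2-\rho}$, \cite{Liu} requires $\rho>0\vee\frac{d-8}2$ and \cite{LS26} requires $\rho>0\vee\frac{d-6}2$. Our theorem recovers both general results for $d>2$. It needs no moment of order above $2$, and for $d>4$ it allows $\rho=0$ if second moments are uniformly integrable. Unlike \cite{LS26}, we do not treat $d\le2$.

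A main use of \eqref{eq:massive} is the study of finite-size scaling on a torus of volume $V$. For self-avoiding walk, the plateau of the torus two-point function is determined in \cite{Slade,Liu} only for $z\le z_c-\mathrm{const}\,V^{-1/2}$, with a lower bound at $z_c$. We prove the matching upper bound at $z_c$ and in the whole critical window.

\medskip\noindent
{\bf Notation:} The Euclidean norm is $|x|$, and $\br x=|x|\vee1$. The relation $f\lesssim g$, or $f=O(g)$, means $|f|\le Cg$, and $f\asymp g$ means that $f\lesssim g\lesssim f$. A function or set is \emph{$\Z^d$-symmetric} if permutations and sign changes of the coordinates preserve it. We put $\delta(x)=\one_{x=0}$, $\T^d=(-\pi,\pi]^d$, $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, and $f\smu(x)=f(x)e^{\mu\cdot x}$ for $\mu\in\R^d$.

\subsection{Main result}

We study the solution of $F*G=\delta$ given by
\begin{equation}\label{eq:G}
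G(x)=\int_{\T^d}\frac{e^{-ik\cdot x}}{\hat F(k)}\frac{dk}{(2\pi)^d}.
\end{equation}
If $F(y)\le0$ for all $y\ne0$, we say that $F$ is of \emph{random walk type}; then $G$ is the Green function of a possibly killed walk. Such a walk can reach a distant point $x$ by many short steps, or by one long step and a short remainder. The second mechanism has weight about $\sum_w|F(x-w)|(G*G)(w)$. We show that, even for signed $F$, the weight of this mechanism is all that must be controlled.

\begin{assumption}\label{ass}
The function $F:\Z^d\to\R$ and the nonempty compact convex set $\Omega\subset\R^d$ are $\Z^d$-symmetric. There are $\KIR>0$ and a non-increasing function $\tau:[0,\infty)\to(0,\infty)$, with $\tau(R)\to0$ as $R\to\infty$, such that for all $\mu\in\Omega$:
\begin{enumerate}
\item $\sum_{|y|\ge R}\br y^2|F\smu(y)|\le\tau(R)$ for all $R\ge0$;
\item $\hat F\smu(0)\ge0$;
\item $\Re[\hat F\smu(k)-\hat F\smu(0)]\ge\KIR|k|^2$ for all $k\in\T^d$.
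\end{enumerate}
\end{assumption}

Unless stated otherwise, \emph{constants depend only on $d,\KIR,\tau$}. Our estimates are therefore uniform over any family $(F_z,\Omega_z)$ that obeys Assumption~\ref{ass} with common $\KIR$ and $\tau$. We call $\Omega$ \emph{maximal} if $\hat F\smu(0)=0$ for all $\mu\in\partial\Omega$. A maximal $\Omega$ is the Wulff shape of \cite{LS26}, and a maximal $\Omega=\{0\}$ is the critical case.

Let $m=\max_{\mu\in\Omega}\mu_1$ and $|x|_\Omega=\max_{\mu\in\Omega}\mu\cdot x$. For $x\neq0$, let $\mu_x\in\partial\Omega$ attain the latter maximum. Set
\begin{equation}
T(R)=\frac{R^2}{1+mR},\qquad P(R)=\frac{(1+mR)^{(d-3)/2}}{R^{d-2}},\qquad \Gamma(x)=P(\br x)e^{-|x|_\Omega}.
\end{equation}
Here $\Gamma(x)$ is the expected order of $G(x)$, and $T(|x|)$ is the typical time needed to reach $x$. For $\mu\in\Omega$, define a killing rate, a drift and a covariance matrix by
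\[
\kappa_\mu=\hat F\smu(0),\qquad \eta_\mu=-\sum_yyF\smu(y),\qquad \Lambda_\mu=-\sum_yyy^{\mathsf T}F\smu(y).
\]
With $g_{\mu,t}$ the Gaussian density of mean $t\eta_\mu$ and covariance $t\Lambda_\mu$, the associated Brownian Green function is
\begin{equation}
\Ccal_\mu(x)=\int_0^\infty e^{-t\kappa_\mu}g_{\mu,t}(x)\,dt .
\end{equation}
For $d>4$ and $x\ne0$, the relative weight of one long step is
\begin{equation}\label{eq:K}
\K(x)=\frac1{\Gamma(x)}\sum_{|w|\le|x|/2}|F(x-w)|\,T(\br w)\,\Gamma(w).
\end{equation}
We set $\K(x)=0$ if $d=3$, and $\K(x)=\tau(|x|)\log(2|x|)$ if $d=4$. Finally, let
\begin{equation}
\bar\tau(R)=\frac1R\int_0^R\tau(s)\,ds,\qquad
\K^*(R)=\sup_{y\ne0}\K(y)\Big(1\wedge\frac{|y|}R\Big),\qquad
\Ecal(R)=\bar\tau\big(\sqrt{T(R)}\big)+\K^*(R).
\end{equation}

\begin{theorem}\label{thm:main}
Let $d>2$ and let Assumption~\ref{ass} hold. For all $\mu\in\partial\Omega$ and all nonzero $x\in\Z^d$,
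\begin{equation}\label{eq:main}
\big|G(x)e^{\mu\cdot x}-\Ccal_\mu(x)\big|\lesssim\Ecal(|x|)P(|x|),\qquad \Ccal_\mu(x)\lesssim P(|x|).
\end{equation}
In particular, for all $x\in\Z^d$,
\begin{equation}\label{eq:upper}
|G(x)|\lesssim\Big(1+\sup_{y\ne0}\K(y)\Big)\frac{(1+m\br x)^{(d-3)/2}}{\br x^{d-2}}e^{-|x|_\Omega}.
\end{equation}
If $\Omega$ is maximal, then $\Ccal_{\mu_x}(x)\asymp P(|x|)$ and
\begin{equation}\label{eq:asymp}
G(x)=\Ccal_{\mu_x}(x)\,e^{-|x|_\Omega}\big[1+O(\Ecal(|x|))\big].
\end{equation}
\end{theorem}

We will see that $T(R)\gtrsim R$ for $R\ge1$. Hence the first term of $\Ecal(R)$ always tends to zero, uniformly in $m$. If $\tau(R)\lesssim\br R^{-\eps}$ with $\eps<1$, this term is $O(T(R)^{-\eps/2})$. The next theorem shows that the hypotheses this leaves on $\K$ cannot be weakened.

\begin{theorem}\label{thm:iff}
Let $d>4$. Suppose that $(F_z,\Omega_z)$ obeys Assumption~\ref{ass} with common $\KIR$ and $\tau$, with every $F_z$ of random walk type and every $\Omega_z$ maximal. Then:
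\begin{enumerate}
\item $\sup_{z,x}G_z(x)/\Gamma_z(x)<\infty$ if and only if $\sup_{z,x}\K_z(x)<\infty$;
\item $G_z(x)e^{|x|_{\Omega_z}}/\Ccal_{z,\mu_x}(x)\to1$ as $|x|\to\infty$, uniformly in $z$, if and only if $\K_z(x)\to0$ as $|x|\to\infty$, uniformly in $z$.
\end{enumerate}
\end{theorem}

In practice $\K$ can be bounded as follows. Constants in the proposition also depend on $p$.

\begin{proposition}\label{prop:criteria}
Let $d>4$, let Assumption~\ref{ass} hold, and let $x\ne0$ and $\mu=\mu_x$.
\begin{enumerate}
\item If $1\le p<d/4$, then $\K(x)\lesssim\big\||y|^{d-2}F\smu(y)\one_{|y|\ge|x|/2}\big\|_p$.
\item If $d/4<p\le\infty$ and $\gamma=\frac{4-d/p}{d-d/p}$, then $\K(x)\lesssim\big(1+\big\||y|^{d+2-d/p}F\smu(y)\big\|_p\big)\,\tau(|x|/2)^\gamma$.
\end{enumerate}
\end{proposition}

For example, let $d>4$ and $F_s(y)=-|y|^{-d-2}(\log(2+|y|))^{-2}e^{-2s|y|}$ for $y\ne0$, with $F_s(0)$ chosen so that $\hat F_s^{(se_1)}(0)=0$. As $s\downarrow0$, the set $\Omega_s=\{|\mu|\le2s:\hat F_s\smu(0)\ge0\}$ is asymptotically the ball of radius $s$, so it is maximal. Assumption~\ref{ass} holds with $\tau(R)=C/\log(2+R)$, and the case $p=\infty$ above gives \eqref{eq:asymp} with $\Ecal\to0$ uniformly in $s$. No moment of order $2+\eps$ stays bounded as $s\downarrow0$, so neither \cite{Liu} nor \cite{LS26} gives a uniform estimate.

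We now return to the setting of \cite[Assumption~1.1(i)--(iv)]{Liu}. There, the $F_z$ are $\Z^d$-symmetric, $m(z)>0$, both $m(z)$ and $\hat F_z(0)$ tend to $0$ as $z\uparrow z_c$, and there are $\eps,K_1,K_2>0$ such that
\begin{equation}\label{eq:Liu}
\sum_y|y|^{2+\eps}|F_z^{(se_1)}(y)|\le K_1,\qquad \hat F_z^{(se_1)}(0)\ge0,\qquad \hat F_z(k)-\hat F_z(0)\ge K_2|k|^2
\end{equation}
for all $z$, all $s\in[0,m(z))$ and all $k\in\T^d$.

\begin{corollary}\label{cor:Liu}
In this setting, the following hold for $z$ near $z_c$, with constants independent of $z$ and $x$.
\begin{enumerate}
\item Let $d\in\{3,4\}$, or let $d>4$ and suppose that $\||y|^{d-2}F_z^{(se_1)}\|_p$ for some $p\in[1,d/4)$, or $\||y|^{d+2-d/p}F_z^{(se_1)}\|_p$ for some $p\in(d/4,\infty]$, is bounded in $z$ and $s\in[0,m(z))$. Then
\[
|G_z(x)|\lesssim\br x^{2-d}(1+m(z)|x|)^{(d-3)/2}e^{-m(z)\|x\|_\infty}.
\]
\item Let $d>4$. The bound \eqref{eq:massive} holds for some $c_0,c_1>0$ if there are $c,C>0$ such that
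\begin{equation}\label{eq:kato}
\sum_{|w|\le|x|/2}\frac{|F_z(x-w)|}{\br w^{d-4}}\le\frac C{|x|^{d-2}}e^{-cm(z)|x|}\qquad(x\ne0).
\end{equation}
If $F_z$ is of random walk type and $\hat F_z(0)\lesssim m(z)^2$, then \eqref{eq:kato} is also necessary.
\end{enumerate}
\end{corollary}

Part (i) applies under the hypotheses of \cite[Theorem~1.2]{Liu}. It replaces the unspecified rate $c_1m(z)$ there by the full rate $m(z)$ along the axes. The next corollary treats the inhomogeneous equation $F*S=h$, which arises for percolation.

\begin{corollary}\label{cor:inhom}
Let $d>2$, let Assumption~\ref{ass} hold with $\sup\K\le M$, and let $S=h*G$, where $h\smu\in\ell^1$ for all $\mu\in\Omega$. For $x\ne0$, $R=|x|$ and $\mu=\mu_x$, with a constant that also depends on $M$,
\[
\frac{|S(x)e^{|x|_\Omega}-\hat h\smu(0)\Ccal_\mu(x)|}{P(R)}\lesssim\sum_y|h\smu(y)|\Big[\Ecal(R)+\Big(1\wedge\frac{|y|}{\sqrt{T(R)}}\Big)\Big]+\sum_{|w|\le R/2}|h\smu(x-w)|\Big(\frac R{\br w}\Big)^{d-2}.
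\]
\end{corollary}

This contains the case $d>2$ of the Crossover Theorem. Indeed, the hypotheses of \cite[Section~1.2]{LS26} give Assumption~\ref{ass} with a maximal $\Omega$ and $\tau(R)\lesssim\br R^{-\eps}$. For $d>4$ they bound the norm in Proposition~\ref{prop:criteria}(ii) with $p=d/3$. They also bound $\|\br y^\eps h\smu\|_1$ and $\||y|^{d-1}h\smu\|_2$, and the latter makes the last sum $O(R^{-1/2})$ by the Cauchy--Schwarz inequality. So the whole right-hand side decays as a power of $R$.

Several ingredients are due to others. The optimal tilt $\mu_x$, the alignment of the drift with $x$, and the leading term in \eqref{eq:asymp} come from \cite{LS26}. The integral over time is as in Hara's Gaussian Lemma \cite{Hara}, which uses the decay $|y|^{-d-2}$ at criticality. Removing long steps and tilting the rest is a standard device for random walks and jump processes \cite{FN,BGK}. For a single centred random walk, the effect of one long step on the Green function is classical \cite{Uchiyama}, and we claim no novelty in that case; see \cite{CD} for a related criterion in renewal theory. Our contribution is an estimate of this kind for signed kernels, uniform in the mass and at the exact exponential rate.

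\subsection{Applications to self-avoiding walk}

\subsubsection{The model}

Let $c_n(y)$ count the $n$-step nearest-neighbour self-avoiding walks on $\Z^d$ from $0$ to $y$. Let $c_n=\sum_yc_n(y)$ and $G_z(y)=\sum_nc_n(y)z^n$. The critical point is $z_c=\lim_nc_n^{-1/n}$, and submultiplicativity gives $c_nz_c^n\ge1$. For $d>4$, the mass obeys $m(z)\asymp(z_c-z)^{1/2}$ on $[z_c/2,z_c)$ \cite{HS}, and \eqref{eq:massive} holds for all $z\in(0,z_c)$ \cite[Theorem~1.3]{Liu}. The crossover on $\Z^d$ is proved in \cite{LS26}.

For $r\ge3$, let $\T_r^d=(\Z/r\Z)^d$ and $V=r^d$. We represent torus points in $[-\frac r2,\frac r2)^d$, so that $|x|$ is the torus distance from $0$ to $x$. The torus analogues of $c_n$ and $G_z$ are $c_n^\T$ and $G_z^\T$, and $\chi^\T(z)=\sum_nc_n^\T z^n$. By \cite[Corollary~1.5]{Liu}, there are $c_3,c_4>0$ such that, for $d>4$ and large $r$,
\begin{equation}\label{eq:Liutorus}
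G_z^\T(x)\asymp\br x^{2-d}+V^{-1}\sum_nc_nz^n\qquad\big(x\in\T_r^d,\ z_c-c_3r^{-2}\le z\le z_c-c_4V^{-1/2}\big).
\end{equation}

\subsubsection{Self-avoiding walk results}

\begin{theorem}\label{thm:count}
Let $d>4$. There are $c,C>0$ such that $c_n^\T\le Cz_c^{-n}e^{-cn^2/V}$ for all $r\ge3$ and $n\ge0$.
\end{theorem}

A bound of this form was conjectured by Michta and Slade \cite[Section~1.7.2]{MS}, who analysed weakly self-avoiding walks of length up to order $V^{1/2}$.

\begin{theorem}\label{thm:plateau}
Let $d>4$ and $s>0$. For all sufficiently large $r$, all $x\in\T_r^d$, and all $z$ with $|z-z_c|\le sV^{-1/2}$,
\[
G_z^\T(x)\asymp\frac1{\br x^{d-2}}+\frac1{V^{1/2}},\qquad\chi^\T(z)\asymp V^{1/2},
\]
with constants depending only on $d$ and $s$.
\end{theorem}

This confirms the order of the critical plateau anticipated in \cite{Liu}. The upper bounds are the new part. They use only the massive bound \eqref{eq:massive} and the behaviour of $m(z)$, and need no expansion on the torus.

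\subsection{Organisation}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, by separating short steps from long ones. Section~\ref{sec:converse} proves Theorem~\ref{thm:iff}, Proposition~\ref{prop:criteria} and the two corollaries. Section~\ref{sec:torus}, which can be read independently, proves Theorems~\ref{thm:count} and~\ref{thm:plateau}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

The following consequences of the definitions will be used often. If $\lambda\ge1$ and $R'\ge R/\lambda$, then
\begin{equation}\label{eq:mono}
P(R')\le\lambda^{d-2}P(R),\quad T(R')\ge\lambda^{-2}T(R),\quad\bar\tau(R')\le\lambda\bar\tau(R),\quad\K^*(R')\le\lambda\K^*(R).
\end{equation}
For $\mu\in\Omega$ we have $\Gamma(w)e^{\mu\cdot w}\le P(\br w)$. Also, $\nu_\mu(y)=|y|^2|F\smu(y)|$ obeys $\|\nu_\mu\|_1\le\tau(0)$ and
\begin{equation}\label{eq:nu}
\sum_y\nu_\mu(y)\Big(1\wedge\frac{|y|}\rho\Big)=\frac1\rho\int_0^\rho\sum_{|y|>s}\nu_\mu(y)\,ds\le\bar\tau(\rho)\qquad(\rho>0).
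\end{equation}

The first lemma adapts geometric facts from \cite{LS26} to our hypotheses.

\begin{lemma}\label{lem:geom}
The function $\mu\mapsto\kappa_\mu$ is strictly concave on $\Omega$, and $2\KIR\le\Lambda_\mu\le\tau(0)$ as quadratic forms. For $\mu\in\partial\Omega$ we have $|\eta_\mu|\asymp m\lesssim1$. If $\Omega$ is maximal, then $\eta_{\mu_x}$ is a non-negative multiple of $x$.
\end{lemma}

\begin{proof}
The bounds on $\Lambda_\mu$ follow from Assumption~\ref{ass}(i) and from (iii) as $k\to0$. By dominated convergence, $\nabla\kappa_\mu=-\eta_\mu$ and $\nabla\eta_\mu=\Lambda_\mu$ along segments in $\Omega$. So $\kappa$ is strictly concave and $\eta$ is Lipschitz. Since $\eta_0=0$, we have $\eta_\mu=\int_0^1\Lambda_{s\mu}\mu\,ds$, and hence $|\eta_\mu|\asymp|\mu|$. Symmetry and convexity give $\{\|\mu\|_1\le m\}\subset\Omega\subset\{\|\mu\|_\infty\le m\}$, so $|\mu|\asymp m$ on $\partial\Omega$. Also $|\eta_\mu|\le\tau(0)$, so $m\lesssim1$.

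Let $\Omega$ be maximal and $\mu=\mu_x$. We may assume $m>0$, since otherwise $\eta_\mu=0$. By strict concavity, $\kappa>0$ in the interior of $\Omega$. Suppose $v\cdot\eta_\mu<0$. Then $\kappa$ increases in direction $v$ in a neighbourhood of $\mu$ in $\Omega$. Hence there is $s_0>0$ such that, for all interior points $\mu'$ close to $\mu$, the segment from $\mu'$ to $\mu'+s_0v$ cannot reach $\partial\Omega$, where $\kappa=0$. Letting $\mu'\to\mu$ gives $\mu+s_0v\in\Omega$, so $v\cdot x\le0$. As this holds whenever $v\cdot\eta_\mu<0$, the vector $x$ is a positive multiple of $\eta_\mu$.
\end{proof}

Let $\phi_{\mu,t}(x)=t^{-d/2}\exp(-|x-t\eta_\mu|/\sqrt t)$. By Lemma~\ref{lem:geom}, $g_{\mu,t}\lesssim\phi_{\mu,t}$ and $|\nabla g_{\mu,t}|\lesssim t^{-1/2}\phi_{\mu,t}$.

\begin{lemma}\label{lem:time}
Let $\mu\in\partial\Omega$, $x\in\R^d$ and $R=|x|>0$.
\begin{enumerate}
\item For each fixed real $j<\frac d2-1$, we have $\int_0^\infty t^j\phi_{\mu,t}(x)\,dt\lesssim T(R)^jP(R)$.
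\item If $\eta_\mu$ is a non-negative multiple of $x$, there is an interval $I_x\subset(0,R^2]$ on which $t\asymp T(R)$ and $|x-t\eta_\mu|\le2\sqrt t$, and whose length obeys $|I_x|\,T(R)^{-d/2}\asymp P(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=|\eta_\mu|\asymp m$ and $T=R^2/(1+aR)\asymp T(R)$. Note that $P(R)\asymp T^{1-d/2}(1+aR)^{-1/2}$.

(i) Put $s=\frac d2-j>1$, and use $|x-t\eta_\mu|\ge|R-at|$. For $t\le T/2$ we have $R-at\ge R/2$, so the integrand is $O(R^{-2s})$. This range contributes $O(T^{1-s}(1+aR)^{-s})$. An interval $[U,2U]$ contributes at most a multiple of
\[
U^{-s}\big(U\wedge a^{-1}\sqrt U\big)\lesssim U^{1-s}(1+a\sqrt U)^{-1}.
\]
We sum over $U=2^{i-1}T$, $i\ge0$, and use $(1+a\sqrt T)^2\ge\frac12(1+aR)$. The total is $O(T^{1-s}(1+aR)^{-1/2})$, as required.

(ii) If $aR\le1$, take $I_x=[R^2/2,R^2]$. If $aR>1$, put $t_*=R/a$ and take $I_x=[t_*-\frac12t_*(aR)^{-1/2},t_*]$. On this interval $t_*/2\le t\le R^2$ and $0\le R-at\le\frac12\sqrt{t_*}$.
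\end{proof}

Let $\exp_*$ denote the exponential in the convolution algebra $\ell^1(\Z^d)$. Since $\hat F(k)\ge\KIR|k|^2$ and $d>2$, Fubini's theorem gives $G(x)=\int_0^\infty\exp_*(-tF)(x)\,dt$. At time $t$ we call a step $y$ \emph{long} if $|y|>\sqrt t$, and we define
\[
q_t=\exp_*\big(-tF\one_{|y|\le\sqrt t}\big),\qquad G_{\rm s}(x)=\int_0^\infty q_t(x)\,dt,\qquad H=G-G_{\rm s}.
\]
We expand the second factor in $\exp_*(-tF)=q_t*\exp_*(-tF\one_{|y|>\sqrt t})$ and obtain
\begin{equation}\label{eq:H}
|H(x)|\le\sum_{n\ge1}\frac1{n!}\sum_{y_1,\dots,y_n}\Big(\prod_{i=1}^n|F(y_i)|\Big)\int_0^{\min_i|y_i|^2}t^n\,|q_t(x-y_1-\dots-y_n)|\,dt .
\end{equation}
The cutoff $\sqrt t$ does not depend on the tilt. We may therefore estimate $q_t(w)$ with the tilt that is optimal for $w$, whatever $x$ is. This is what preserves the exact exponential rate.

The two parts of $G$ are controlled by the following propositions.

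\begin{proposition}\label{prop:short}
For all $\mu\in\Omega$, $t>0$ and $w\in\Z^d$,
\begin{equation}\label{eq:lclt}
\big|q_t\smu(w)-e^{-t\kappa_\mu}g_{\mu,t}(w)\big|\lesssim\bar\tau(\sqrt t)\,\phi_{\mu,t}(w).
\end{equation}
Moreover, $|q_t\smu(w)|\lesssim\phi_{\mu,t}(w)\wedge1$.
\end{proposition}

\begin{proposition}\label{prop:long}
For all $\mu\in\Omega$ and $x\ne0$, we have $|H(x)|e^{\mu\cdot x}\lesssim\Ecal(|x|)P(|x|)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:short} and~\ref{prop:long}]
Let $R=|x|$ and $T=T(R)$. By \eqref{eq:mono}, $\bar\tau(\sqrt t)\le\bar\tau(\sqrt T)(1+\sqrt{T/t})$. We integrate \eqref{eq:lclt} and apply Lemma~\ref{lem:time}(i) with $j=0$ and $j=-\frac12$, to get
\begin{equation}\label{eq:Gs}
\big|G_{\rm s}(x)e^{\mu\cdot x}-\Ccal_\mu(x)\big|\lesssim\bar\tau\big(\sqrt{T(R)}\big)P(R),\qquad\Ccal_\mu(x)\lesssim P(R).
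\end{equation}
With Proposition~\ref{prop:long}, this proves \eqref{eq:main}. Taking $\mu=\mu_x$ gives \eqref{eq:upper} for $x\ne0$, and $|G(0)|\lesssim1$ by \eqref{eq:G}. If $\Omega$ is maximal, then $\kappa_{\mu_x}=0$ and Lemma~\ref{lem:time}(ii) applies to $\mu_x$. On $I_x$ we have $g_{\mu_x,t}(x)\gtrsim T^{-d/2}$. Hence $\Ccal_{\mu_x}(x)\gtrsim P(R)$, and \eqref{eq:asymp} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:short}}

We drop the subscript $\mu$, and write $Q=F\smu$ and $\rho=\sqrt t$. If $t<1$, then $q_t=e^{-tF(0)}\delta$, $\bar\tau(\rho)\ge\tau(1)$ and $\phi_t(0)\gtrsim1$, so both claims hold. Let $t\ge1$. For $\zeta\in\mathbb C^d$ define
\[
\psi(\zeta)=\sum_{|y|\le\rho}Q(y)e^{i\zeta\cdot y},\qquad
\psi_0(\zeta)=\sum_yQ(y)\big[1+i\zeta\cdot y-\tfrac12(\zeta\cdot y)^2\big]=\kappa-i\eta\cdot\zeta+\tfrac12\zeta\cdot\Lambda\zeta .
\]
Choose $\theta\in\R^d$ with $|\theta|=1/\rho$ and $\theta\cdot(w-t\eta)=|w-t\eta|/\rho$, and put $\zeta=k-i\theta$. Fourier inversion, after a further tilt by $\theta$, gives
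\begin{equation}\label{eq:inversion}
q_t\smu(w)=e^{-\theta\cdot w}\int_{\T^d}e^{-t\psi(\zeta)-ik\cdot w}\frac{dk}{(2\pi)^d},\qquad
e^{-t\kappa}g_t(w)=e^{-\theta\cdot w}\int_{\R^d}e^{-t\psi_0(\zeta)-ik\cdot w}\frac{dk}{(2\pi)^d}.
\end{equation}

For $|y|\le\rho$ we have $|\theta\cdot y|\le1$, so
\[
e^{\theta\cdot y}\cos(k\cdot y)=\cos(k\cdot y)+\theta\cdot y+O\big(|y|^2(\rho^{-2}+\rho^{-1}|k|)\big).
\]
Also, $\sum_{|y|>\rho}|Q(y)|(1+|\theta||y|)\lesssim\rho^{-2}$. Therefore $t\,\Re\psi(\zeta)=t\,\Re\hat Q(k)-t\theta\cdot\eta+O(1+\rho|k|)$. By Assumption~\ref{ass}(ii)--(iii), there is $c>0$ such that
\begin{equation}\label{eq:gauss}
|e^{-t\psi(\zeta)}|\lesssim e^{t\theta\cdot\eta-ct|k|^2}\qquad(k\in\T^d).
\end{equation}
The same bound holds for $\psi_0$ on all of $\R^d$, because $\Re\psi_0(\zeta)=\kappa-\theta\cdot\eta+\frac12k\cdot\Lambda k-\frac12\theta\cdot\Lambda\theta$.

Next we use Taylor's theorem for $|y|\le\rho$, and bound the terms of $\psi_0$ with $|y|>\rho$ directly. With \eqref{eq:nu}, this gives
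\[
t|\psi(\zeta)-\psi_0(\zeta)|\lesssim(1+\rho|k|)^3\sum_y\nu(y)\Big(1\wedge\frac{|y|}\rho\Big)\le(1+\rho|k|)^3\,\bar\tau(\rho).
\]
Since $|e^u-e^v|\le|u-v|(|e^u|\vee|e^v|)$, the two integrals in \eqref{eq:inversion} differ on $\T^d$ by $O(\bar\tau(\rho)t^{-d/2}e^{t\theta\cdot\eta})$. The integral over $\R^d\setminus\T^d$ is $O(e^{-ct}t^{-d/2}e^{t\theta\cdot\eta})$, and $e^{-ct}\lesssim\tau(1)/\rho\le\bar\tau(\rho)$. Our choice of $\theta$ now gives \eqref{eq:lclt}. The second claim follows from \eqref{eq:inversion} and \eqref{eq:gauss}. \qed

\subsection{Proof of Proposition~\ref{prop:long}}

Proposition~\ref{prop:short} with the tilt $\mu_w$, together with Lemma~\ref{lem:time}(i), gives
\begin{equation}\label{eq:qint}
\int_0^\infty t^j|q_t(w)|\,dt\lesssim T(\br w)^j\,\Gamma(w)
\end{equation}
for $j\in\{-\frac12,0\}$, and also for $j=1$ if $d>4$. For $w=0$ we use $|q_t(0)|\lesssim(t\vee1)^{-d/2}$ instead of the lemma.

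Let $R=|x|$. Fix $n$ in \eqref{eq:H}, write $w=x-y_1-\dots-y_n$, and distribute the tilt as $e^{\mu\cdot x}=e^{\mu\cdot w}\prod_ie^{\mu\cdot y_i}$. On the range of integration, $t|F\smu(y_i)|\le\nu_\mu(y_i)$ for every $i$. We split the sum over $y_1,\dots,y_n$ into two cases.

\medskip\noindent
\emph{Case 1: $|w|\ge R/(4n)$.} We use $\one_{t<|y_1|^2}\le1\wedge(|y_1|/\sqrt t)$. By \eqref{eq:qint} and \eqref{eq:mono},
\[
\int_0^{|y_1|^2}|q_t\smu(w)|\,dt\lesssim P(|w|)\Big(1\wedge\frac{|y_1|}{\sqrt{T(|w|)}}\Big)\lesssim n^{d-1}P(R)\Big(1\wedge\frac{|y_1|}{\sqrt{T(R)}}\Big).
\]
We multiply by $\prod_i\nu_\mu(y_i)$ and sum, using \eqref{eq:nu} for $y_1$. This case contributes at most a constant times $n^{d-1}\tau(0)^{n-1}\bar\tau(\sqrt{T(R)})P(R)$.

\medskip\noindent
\emph{Case 2: $|w|<R/(4n)$.} Now some $|y_i|$ is at least $\rho=3R/(4n)$. At the cost of a factor $n$, we assume $i=1$. Fix $y_2,\dots,y_n$, and hence also $x'=w+y_1$. This case is empty unless $|x'|\ge R/(2n)$, and it forces $|w|\le|x'|/2$. We must bound
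\[
\Sigma=\sum_{y_1}|F\smu(y_1)|\int_0^{|y_1|^2}t\,|q_t\smu(x'-y_1)|\,dt,
\]
where the sum runs over the $y_1$ allowed in this case. If $d>4$, then \eqref{eq:qint} with $j=1$ and \eqref{eq:K} give
\[
\Sigma\lesssim\K(x')\Gamma(x')e^{\mu\cdot x'}\le\K(x')P(|x'|)\lesssim n^{d-1}\K^*(R)P(R).
\]
If $d\le4$, we use $|q_t\smu|\lesssim(t\vee1)^{-d/2}$ and $P(R)\ge R^{2-d}$. For $d=3$ the time integral is $O(|y_1|)$, so
\[
\Sigma\lesssim\tau(\rho)/\rho\lesssim n^2\bar\tau(R)/R\le n^2\bar\tau\big(\sqrt{T(R)}\big)P(R).
\]
For $d=4$ the time integral is $O(\log(2|y_1|))$. Let $y'$ be a shortest lattice vector with $|y'|\ge\rho$. Since $s^{-2}\log(2s)$ decreases for $s\ge1$, we get $\Sigma\lesssim\K(y')\rho^{-2}\lesssim n^3\K^*(R)P(R)$.

Thus $\Sigma\lesssim n^{d-1}\Ecal(R)P(R)$ in every dimension. The sum over $y_2,\dots,y_n$ adds a factor of at most $\tau(0)^{n-1}$.

\medskip
Combining the two cases gives $|H(x)|e^{\mu\cdot x}\lesssim\Ecal(R)P(R)\sum_{n\ge1}n^d\tau(0)^{n-1}/n!$. The series converges. This proves Proposition~\ref{prop:long}, and with it Theorem~\ref{thm:main}. \qed

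\section{Necessity and consequences}\label{sec:converse}

\subsection{Proof of Proposition~\ref{prop:criteria}}

Let $R=|x|$ and $\mu=\mu_x$. For $|w|\le R/2$ we have
\[
T(\br w)P(\br w)\le\br w^{4-d}(1+mR)^{(d-5)/2},\qquad|x|_\Omega-|w|_\Omega\le\mu\cdot(x-w).
\]
Therefore
\begin{equation}\label{eq:Ksimple}
\K(x)\le R^{d-2}\sum_{|w|\le R/2}|F\smu(x-w)|\,\br w^{4-d}.
\end{equation}
Let $p'$ be the exponent conjugate to $p$. If $p<d/4$, then $\br w^{4-d}\in\ell^{p'}$, and H\"older's inequality gives (i).

For (ii), let $M$ be the norm in the statement and let $\theta>0$. The $\ell^{p'}$ norm of $\br w^{4-d}\one_{\br w\le\theta R}$ is $O((\theta R)^{4-d/p})$. So the terms of \eqref{eq:Ksimple} with $\br w\le\theta R$ contribute $O(M\theta^{4-d/p})$. By Assumption~\ref{ass}(i), the remaining terms contribute at most $4\theta^{4-d}\tau(R/2)$. We choose $\theta$ so that $\theta^{d-d/p}=\tau(R/2)$. \qed

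\subsection{Proof of Theorem~\ref{thm:iff}}

By \eqref{eq:Ksimple}, $\K_z$ is bounded on bounded sets, uniformly in $z$. So if $\K_z\to0$ uniformly, then $\K_z^*\to0$ uniformly. Both ``if'' statements now follow from Theorem~\ref{thm:main}.

For the converses, we omit $z$. When $F$ is of random walk type, $q_t\ge0$, so $0\le H\le G$ and \eqref{eq:H} is an equality. We keep only the term $n=1$, and note that $q_t(0)\gtrsim1$ for $t<1$. This gives
\begin{equation}\label{eq:onestep}
H(x)\ge\sum_{|w|\le|x|/2}|F(x-w)|\int_0^{|w|^2}t\,q_t(w)\,dt,\qquad H(x)\gtrsim|F(x)|\qquad(x\ne0).
\end{equation}
Let $I_w$ be the interval of Lemma~\ref{lem:time}(ii) for the tilt $\mu_w$. On $I_w$ we have $t\gtrsim|w|$ and $g_{\mu_w,t}(w)\gtrsim t^{-d/2}$. Since $\kappa_{\mu_w}=0$ and $\bar\tau\to0$, it follows from \eqref{eq:lclt} that there is $R_0$ such that $q_t(w)\gtrsim t^{-d/2}e^{-|w|_\Omega}$ whenever $|w|\ge R_0$ and $t\in I_w$. Hence
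\[
\int_0^{|w|^2}t\,q_t(w)\,dt\gtrsim T(|w|)\Gamma(w)\qquad(|w|\ge R_0).
\]
So the terms of \eqref{eq:K} with $|w|\ge R_0$ contribute $O(H(x)/\Gamma(x))$. For the boundedly many terms with $|w|<R_0$, we use $|F(x-w)|\lesssim H(x-w)$ and $\Gamma(x-w)\asymp\Gamma(x)$. Altogether,
\[
\K(x)\lesssim\max_{|x'-x|\le R_0}\frac{H(x')}{\Gamma(x')}.
\]
As $H\le G$, this proves the converse in (i). By \eqref{eq:Gs}, the uniform asymptotic formula in (ii) implies that $H/\Gamma\to0$ uniformly, which proves the converse in (ii). \qed

\subsection{Proof of Corollary~\ref{cor:Liu}}

We first check Assumption~\ref{ass} for $\Omega_z=\{\|\mu\|_1\le m(z)\}$ and $z$ near $z_c$. It then also holds for any smaller $\ell^1$ ball. The bounds on tilted norms extend to $s=m(z)$ by Fatou's lemma, and then to all of $\Omega_z$ by symmetry and convexity. Also $|F_z(0)|\le|\hat F_z(0)|+K_1$. So (i) holds with $\tau(R)=C\br R^{-\eps}$.

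For (iii) we argue as in \cite{Liu}. By symmetry, for every $R>0$ and $\mu\in\Omega_z$,
\begin{align*}
\Big|\Re[\hat F_z\smu(k)-\hat F_z\smu(0)]-[\hat F_z(k)-\hat F_z(0)]\Big|
&\le\tfrac12|k|^2\sum_y|y|^2|F_z(y)|\big(\cosh(\mu\cdot y)-1\big)\\
&\le\tfrac12|k|^2\big[\tau(0)\big(\cosh(m(z)R)-1\big)+\tau(R)\big].
\end{align*}
Taking $R$ large and then $m(z)$ small gives (iii) with $\KIR=K_2/2$. The concavity of $\kappa$ in Lemma~\ref{lem:geom} used only (i) and (iii). By \eqref{eq:Liu} and continuity, $\kappa\ge0$ at the vertices of $\Omega_z$, so (ii) follows.

Since $|x|_{\Omega_z}=m(z)\|x\|_\infty$, part (i) of the corollary follows from \eqref{eq:upper} and Proposition~\ref{prop:criteria}.

Suppose that \eqref{eq:kato} holds, and use the $\ell^1$ ball $\Omega$ of radius $c'm(z)$, where $c'=c\wedge1$. As in \eqref{eq:Ksimple},
\[
\K(x)\le|x|^{d-2}e^{|x|_\Omega}\sum_{|w|\le|x|/2}|F_z(x-w)|\br w^{4-d}\le C.
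\]
Then \eqref{eq:upper} gives \eqref{eq:massive} for any $c_1<c'/\sqrt d$.

Conversely, assume \eqref{eq:massive} and the two additional hypotheses, and write $m=m(z)$. We split the sum in \eqref{eq:kato} into three ranges. First, \eqref{eq:lclt} with $\mu=0$ and $\kappa_0\lesssim m^2$ provides $R_0$ such that $q_t(w)\gtrsim t^{-d/2}$ whenever $R_0\le|w|\le1/m$ and $t\in[|w|^2/2,|w|^2]$. By \eqref{eq:onestep}, these $w$ contribute $O(G_z(x))$. Second, each term with $|w|<R_0$ is $O(G_z(x-w))$, again by \eqref{eq:onestep}. Both ranges are acceptable by \eqref{eq:massive}. Third, since $e^{m|y|/\sqrt d}\le\sum_{j,\pm}e^{\pm my_j}$, the terms with $|w|>1/m$ contribute at most
\[
m^{d-4}\sum_{|y|\ge|x|/2}|F_z(y)|\lesssim|x|^{2-d}(m|x|)^{d-4}e^{-m|x|/(2\sqrt d)}.
\]
This proves \eqref{eq:kato}. \qed

\subsection{Proof of Corollary~\ref{cor:inhom}}

We write
\[
S(x)e^{\mu\cdot x}-\hat h\smu(0)\Ccal_\mu(x)=\sum_yh\smu(y)\big[G\smu(x-y)-\Ccal_\mu(x)\big].
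\]
If $|x-y|>R/2$, then \eqref{eq:main} and \eqref{eq:mono} allow us to replace $G\smu(x-y)$ by $\Ccal_\mu(x-y)$, with error $O(\Ecal(R)P(R))$. For $|x'|\ge R/2$, Lemma~\ref{lem:time}(i) gives $\Ccal_\mu(x')\lesssim P(R)$ and $|\nabla\Ccal_\mu(x')|\lesssim P(R)/\sqrt{T(R)}$. We use the gradient bound if $|y|\le R/2$. Otherwise $|y|\ge\frac12\sqrt{T(R)}$, and we use the first bound. In both cases
\[
|\Ccal_\mu(x-y)-\Ccal_\mu(x)|\lesssim P(R)\Big(1\wedge\frac{|y|}{\sqrt{T(R)}}\Big).
\]
If $w=x-y$ obeys $|w|\le R/2$, then \eqref{eq:upper} and \eqref{eq:mono} bound both $|G\smu(w)|$ and $\Ccal_\mu(x)$ by a multiple of $(R/\br w)^{d-2}P(R)$. Summing over $y$ completes the proof. \qed

\section{Self-avoiding walk on $\T_r^d$}\label{sec:torus}

In this section $d>4$, and constants depend only on $d$ unless indicated. To prove Theorem~\ref{thm:count}, we cut a walk into $k\asymp n^2/V$ blocks, separated by connecting pieces that randomise their positions. Treating the blocks as independent costs a factor $C^k$. We outweigh this cost by showing that the independent blocks avoid each other with probability at most $\eps^k$, where $\eps$ can be made as small as we wish.

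\subsection{Unfolding and connecting pieces}

For an integer $N\ge1$, we apply \eqref{eq:massive} at $z=z_c(1-\frac1{2N})$, where $m(z)\gtrsim N^{-1/2}$ and $(z/z_c)^N\ge\frac12$. This gives $a>0$ such that
\begin{equation}\label{eq:input}
\sum_{n=0}^Nz_c^nc_n(y)\lesssim\br y^{2-d}e^{-4a|y|/\sqrt N}\qquad(y\in\Z^d).
\end{equation}
As in \cite{Slade,Liu}, we use the fact that a torus self-avoiding walk lifts to a unique self-avoiding walk on $\Z^d$ from the origin. For $x\in\T_r^d$ and integers $1\le L\le r$, define
\[
b_n(x)=z_c^n\sum_{u\in\Z^d}c_n(x+ru),\qquad f_N=\sum_{n=0}^Nb_n,\qquad W_L=\Big(\frac1{L^2}\sum_{n=1}^{L^2}b_n\Big)^{*d},
\]
where the $d$-fold convolution is on the torus.

\begin{lemma}\label{lem:torus}
There is a constant $A$ such that:
\begin{enumerate}
\item $\sum_yz_c^nc_n(y)e^{a|y|/\sqrt N}\le A$ for $0\le n\le N$, and in particular $z_c^nc_n\le A$;
\item $f_N(x)\le A(\br x^{2-d}+N/V)$;
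\item $W_L(x)\le AL^{-d}e^{-a|x|/L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat $n=N$. Let $s_j=\sum_yz_c^jc_j(y)e^{a|y|/\sqrt N}$. By \eqref{eq:input}, $\sum_{j=0}^Ns_j\le C(N+1)$, so fewer than half of these indices have $s_j>2C$. Hence $s_j\le2C$ and $s_{N-j}\le2C$ for some $j$. Splitting the walk gives $s_N\le s_js_{N-j}\le4C^2$.

(ii) We use \eqref{eq:input} and $|x+ru|\ge r\|u\|_\infty/2$. The terms with $u\ne0$ contribute at most a multiple of $r^{2-d}\sum_{j\ge1}je^{-2ajr/\sqrt N}\lesssim N/V$.

(iii) Let $v(y)=L^{-2}\sum_{n=1}^{L^2}z_c^nc_n(y)$ on $\Z^d$, and let $p=d/(d-1)$. By \eqref{eq:input},
\[
\big\|v(y)e^{2a|y|/L}\big\|_p\lesssim L^{-2}L^{2-d+d/p}=L^{-1}.
\]
Young's inequality and the triangle inequality give $v^{*d}(y)\lesssim L^{-d}e^{-2a|y|/L}$. We sum over $y=x+ru$, using $|x+ru|\ge|x|$ and $L\le r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

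Fix an integer $1\le\ell\le\sqrt V$, and let $L=r\wedge\lfloor\sqrt\ell\rfloor$. Let $\omega$ be a uniformly random $\ell$-step self-avoiding walk on $\Z^d$ from $0$, and let $\bar\omega$ be its projection to the torus. Since $1\le z_c^jc_j\le A$ for all $j$, splitting $\omega$ gives
\begin{equation}\label{eq:block}
\P\big(\bar\omega(t)-\bar\omega(s)=x\big)\le A^2b_{|t-s|}(x),\qquad\E\,e^{a|\bar\omega(s)|/(2L)}\lesssim1\qquad(0\le s,t\le\ell).
\end{equation}
The second bound is trivial if $L=r$. Otherwise $\ell\le4L^2$, and it follows from the first bound and Lemma~\ref{lem:torus}(i).

Partition the torus into boxes with side lengths in $[L,2L)$, which we call \emph{cells}. There are at most $V/L^d$ cells. A \emph{block} in a cell $B$ is a pair $\xi=(u,\omega)$, with $u\in B$ and $\omega$ an $\ell$-step self-avoiding walk on $\Z^d$ from $0$. Let
\[
N_\xi(y)=\#\{1\le s\le\ell:u+\bar\omega(s)=y\},\qquad I(\xi,\xi')=\sum_{y\in\T_r^d}N_\xi(y)N_{\xi'}(y).
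\]
We say that $\xi$ and $\xi'$ \emph{meet} if $I(\xi,\xi')>0$.

\begin{proposition}\label{prop:avoid}
For each $\alpha\in(0,1)$ there is $M=M(\alpha,d)\ge1$ with the following property. For every $r$ and $\ell$ as above, every cell $B$, and every $k\ge0$, the probability that no two of $k$ independent uniform blocks in $B$ meet is at most $2^k\alpha^{k-ML^d/\ell^2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:count} assuming Proposition~\ref{prop:avoid}]
Let $k\ge1$ obey $(d+1)k\ell\le n$, and fix lengths $n_{ij}\in\{1,\dots,L^2\}$ for $i\le k$ and $j\le d$. We cut an $n$-step torus self-avoiding walk into consecutive pieces of lengths
\[
n_{11},\dots,n_{1d},\ell,\quad n_{21},\dots,n_{2d},\ell,\quad\dots,\quad n_{k1},\dots,n_{kd},\ell,
\]
followed by a remainder, and we lift each piece to $\Z^d$. The $k$ designated pieces of length $\ell$, together with their starting points, form blocks $\xi_i=(u_i,\omega_i)$. They satisfy the event $\mathcal D$ that no two of them meet. We drop all other constraints between pieces, bound the weight of the remainder by $A$, and average over the $n_{ij}$. With $u_0=0$ and $\bar\omega_0\equiv0$, this gives
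\[
z_c^nc_n^\T\le A\sum_{\xi_1,\dots,\xi_k}\one_{\mathcal D}\prod_{i=1}^kz_c^\ell\,W_L\big(u_i-u_{i-1}-\bar\omega_{i-1}(\ell)\big).
\]
Let $B_i$ be the cell containing $u_i$. By Lemma~\ref{lem:torus}(iii), the $i$th factor $W_L$ is at most
\[
AL^{-d}\,e^{-a\,\mathrm{dist}(B_{i-1},B_i)/(4L)}\,e^{a|\bar\omega_{i-1}(\ell)|/(4L)}.
\]
We have $\sum_{B'}e^{-a\,\mathrm{dist}(B,B')/(4L)}\lesssim1$ for every cell $B$, as well as $|B_i|\le(2L)^d$ and $z_c^\ell c_\ell\le A$. Therefore
\[
z_c^nc_n^\T\le AC^k\max_{B_1,\dots,B_k}\E\Big[\one_{\mathcal D}\prod_{i=1}^ke^{a|\bar\omega_i(\ell)|/(4L)}\Big]\le AC_1^k\max_{B_1,\dots,B_k}\P(\mathcal D)^{1/2}.
\]
Here the $\xi_i$ are independent uniform blocks in $B_i$, and the last step uses the Cauchy--Schwarz inequality and \eqref{eq:block}. The constant $C_1$ depends only on $d$.

Choose $\alpha\in(0,1)$ with $C_1(2\sqrt\alpha)^{1/2}\le e^{-1}$, and let $M=M(\alpha,d)$. We apply Proposition~\ref{prop:avoid} to the blocks in each cell and multiply over the cells, to get $\P(\mathcal D)\le2^k\alpha^{k-MV/\ell^2}$. We conclude that
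\begin{equation}\label{eq:ek}
z_c^nc_n^\T\le Ae^{-k}\qquad\text{if }\ell\le\sqrt V,\quad(d+1)k\ell\le n,\quad k\ell^2\ge2MV.
\end{equation}

Let $D=4(d+1)M$. If $n<2D\sqrt V$, the theorem follows from $c_n^\T\le c_n\le Az_c^{-n}$. If $n>V$, then $c_n^\T=0$. In the remaining range we take
\[
\ell=\lceil DV/n\rceil,\qquad k=\Big\lfloor\frac n{(d+1)\ell}\Big\rfloor.
\]
Then $\ell\le2DV/n\le\sqrt V$ and $n\ge(d+1)\ell$, so $k\ge n/(2(d+1)\ell)$. It follows that $k\ell^2\ge2MV$ and $k\ge n^2/(4(d+1)DV)$. Now \eqref{eq:ek} completes the proof.
\end{proof}

To prove Proposition~\ref{prop:avoid}, we combine a second moment estimate with a sequential version of the Kleitman--Winston method \cite{KW} for counting independent sets in a graph.

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
Let $\xi,\xi'$ be independent uniform blocks in $B$. We first show that there is $M=M(\alpha,d)\ge1$ such that, with $\beta=\ell^2/(ML^d)$,
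\begin{equation}\label{eq:dense}
\P(\xi,\xi'\in S,\ \xi\text{ meets }\xi')\ge\beta\qquad\text{for every set $S$ of blocks with }\P(S)\ge\alpha.
\end{equation}

Let $\sigma(y,x)=\E[N_\xi(y)N_\xi(y+x)]$. The starting point of $\xi$ is uniform on $B$ and independent of its walk. So \eqref{eq:block} gives
\[
\sum_y\sigma(y,x)\lesssim\ell f_\ell(x),\qquad\max_y\sigma(y,x)\lesssim L^{-d}\ell f_\ell(x).
\]
By Lemma~\ref{lem:torus}(ii), and because $d>4$ and $\ell\le\sqrt V$,
\[
\E\,I(\xi,\xi')^2=\sum_{x,y}\sigma(y,x)^2\lesssim\frac{\ell^2}{L^d}\sum_x\Big(\br x^{2-d}+\frac\ell V\Big)^2\lesssim\frac{\ell^2}{L^d}.
\]
By \eqref{eq:block}, there is $R_\alpha$ such that $\P(|\bar\omega(s)|>R_\alpha L)\le\alpha/2$ for all $s\le\ell$. The set $B'$ of points within distance $R_\alpha L$ of $B$ has $|B'|\le C_\alpha L^d$. If $\P(S)\ge\alpha$, then $\sum_{y\in B'}\E[N_\xi(y)\one_{\xi\in S}]\ge\alpha\ell/2$. Hence
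\[
\E\big[I(\xi,\xi')\one_{\xi,\xi'\in S}\big]=\sum_y\big(\E[N_\xi(y)\one_{\xi\in S}]\big)^2\ge\frac{\alpha^2\ell^2}{4C_\alpha L^d}.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:dense}.

For any set $S$ of blocks, define
\[
S^-=\big\{\xi\in S:\P(\xi'\in S,\ \xi'\text{ meets }\xi)<\beta\big\},
\]
where the probability is over $\xi'$. Then $\P(S^-)<\alpha$, since otherwise $S^-$ would violate \eqref{eq:dense}.

We reveal $\xi_1,\dots,\xi_k$ in order. Let $S_j$ be the set of blocks in $B$ that meet none of $\xi_1,\dots,\xi_j$. If no two of the $\xi_i$ meet, then $\xi_j\in S_{j-1}$ for all $j$. Whenever $\xi_j\in S_{j-1}\setminus S_{j-1}^-$, we have $\P(S_j)\le\P(S_{j-1})-\beta$, and this can happen at most $1/\beta$ times. So $\xi_j\in S_{j-1}^-$ for at least $k-1/\beta$ indices $j$. Given the past, each such event has probability less than $\alpha$. A union bound over the set of these indices gives $2^k\alpha^{k-1/\beta}$, as claimed.
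\end{proof}

\subsection{Proof of Theorem~\ref{thm:plateau}}

Constants may now depend on $s$. Let $|z-z_c|\le sV^{-1/2}$. By Theorem~\ref{thm:count},
\[
\chi^\T(z)\lesssim\sum_{n\ge0}\exp\Big(\frac{sn}{z_c\sqrt V}-\frac{cn^2}V\Big)\lesssim\sqrt V .
\]
Since $d>4$, we have $z\le z_c(1+r^{-2})$ for large $r$, and then $(z/z_c)^n\le e^d$ for $n\le dr^2$. Walks with at most $dr^2$ steps therefore contribute at most $e^df_{dr^2}(x)$ to $G_z^\T(x)$. From each longer walk we cut off $d$ initial pieces with lengths in $\{1,\dots,r^2\}$, and we average over these lengths. By Lemma~\ref{lem:torus}(ii)--(iii),
\[
G_z^\T(x)\le e^df_{dr^2}(x)+e^d(W_r*G_z^\T)(x)\lesssim\br x^{2-d}+\frac{\chi^\T(z)}V\lesssim\br x^{2-d}+V^{-1/2}.
\]

For the lower bounds, let $z'=z_c-(s\vee c_4)V^{-1/2}\le z$. For large $r$, \eqref{eq:Liutorus} applies at $z'$, and $\sum_nc_n(z')^n\ge(1-z'/z_c)^{-1}\gtrsim\sqrt V$. By monotonicity in $z$,
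\[
G_z^\T(x)\ge G_{z'}^\T(x)\gtrsim\br x^{2-d}+V^{-1/2}.
\]
Summing over $x$ gives $\chi^\T(z)\gtrsim\sqrt V$. \qed

\end{document}
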